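\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\bc}{\mathbf{c}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MLP}{\mathcal{M}_{LP}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NTUmin}{\mathrm{NTUmin}}
\newcommand{\NTUmax}{\mathrm{NTUmax}}
\newcommand{\TUmin}{\mathrm{TUmin}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\title{Optimal Frugality in Polynomial Time for Vertex-Cover Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{vertex-cover auction}, a buyer purchases a vertex cover of a graph
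from vendors whose costs are private. Elkind, Goldberg and Goldberg gave a
truthful polynomial-time auction that finds a cover of at most twice the
optimal cost and has frugality ratio at most $2\Delta$, where $\Delta$ is the
maximum degree. We give such an auction with frugality ratio at most $\Delta$,
which is best possible for every $\Delta$.

We then ask whether an auction can be as frugal as possible on each individual
graph. For perfect graphs we determine the best ratio exactly. No efficient
auction comes close to it: unless $\mathrm{P}=\mathrm{NP}$, every truthful
polynomial-time auction has frugality ratio at least $n^{1-\eps}$ on some
$n$-vertex perfect graphs for which the best ratio is at most $n^{\eps}$. We
also prove the conjecture of Kempe, Salek and Moore that no polynomial-time
vertex-cover auction is constant-competitive, again assuming
$\mathrm{P}\ne\mathrm{NP}$.
\end{abstract}

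\section{Introduction}

A buyer who wishes to monitor every link of a network has to rent at least one
end of each link. Suppose that the nodes belong to different vendors, and that
only the owner of a node knows its cost. The buyer can then collect bids,
select a vertex cover, and pay the vendors in it. This is a basic example of a
\emph{set-system auction}, and auctions for flows and cuts have been designed
by reduction to it~\cite{cegp,ksm}.

The auction should be truthful, so that no vendor gains by misreporting. The
buyer would also like it to run quickly, to select a cover of low true cost,
and to pay little. The last requirement is known as
\emph{frugality}~\cite{at}. Following Karlin, Kempe and Tamir~\cite{kkt}, it is
measured by the worst-case ratio between the total payment and a payment bound
$\NTUmin$, which models the cheapest equilibrium of a first-price auction.

Elkind, Goldberg and Goldberg~\cite{egg} showed that all these requirements can
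be met at once. Their truthful polynomial-time auction is $2$-approximate and
has frugality ratio at most $2\Delta$ on graphs of maximum degree $\Delta$.
They also proved a lower bound of $\Delta/2$, which Chen, Elkind, Gravin and
Petrov~\cite{cegp} raised to $\Delta$. Two questions remain. What is the right
bound in terms of $\Delta$? And can an efficient auction match the best
truthful auction on \emph{every} graph?

\subsection{Our results}

\noindent{\bf Vertex cover auctions\ } We give a truthful polynomial-time
$2$-approximate auction whose frugality ratio is at most $\Delta$
(Theorem~\ref{thm:main}). No truthful auction has a smaller ratio on
$K_{\Delta,\Delta}$, whatever its running time and approximation ratio
(Theorem~\ref{thm:lower}). The factor $2$ is also optimal for general graphs,
assuming the Unique Games Conjecture~\cite{kr}; a recent
preprint~\cite{openai} states this under $\mathrm{P}\ne\mathrm{NP}$ alone. The
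auction is simple to describe: take the formula for the VCG thresholds, and
replace each optimum in it by the value of its linear relaxation.

We give two extensions. For each approximation ratio $r\ge2$, we come within a
factor of $5$ of the best frugality ratio of any $r$-approximate auction, on
every triangle-free graph (Corollary~\ref{cor:trade}). We also obtain ratio
$2\Delta$ with respect to the more demanding payment bound $\TUmin$
(Proposition~\ref{prop:tu}), for which the question was left open
in~\cite{egg}.

\medskip
\noindent{\bf Competitive mechanisms\ } An auction is \emph{$C$-competitive} if
on each graph its frugality ratio is at most $C$ times the best possible for
that graph. Our results here are as follows.
\begin{enumerate}
\item For a perfect graph, the best frugality ratio is the largest eigenvalue
of an explicit matrix (Theorem~\ref{thm:perfect}).
\item Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time auction is
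$n^{1-\eps}$-competitive, even on perfect graphs
(Theorem~\ref{thm:hard}(i)). The exponent is optimal, since the auction of
Theorem~\ref{thm:main} is $\Delta$-competitive.
\item Kempe, Salek and Moore~\cite[Section 6]{ksm}, who use the weaker payment
bound $\NTUmax$, conjectured that no polynomial-time auction is
constant-competitive. We prove this assuming $\mathrm{P}\ne\mathrm{NP}$, and
obtain the optimal exponent $1-\eps$ assuming $\mathrm{NP}\ne\mathrm{RP}$
(Theorem~\ref{thm:hard}(ii),(iii)).
\end{enumerate}
We do not obtain a formula for the best ratio on an arbitrary imperfect graph.
For $\TUmin$, the best bound for polynomial-time $2$-approximate auctions
remains between $\Delta$ and $2\Delta$.

\subsection{Related work on vertex-cover auctions}

The first frugality bounds for vertex cover, with respect to an earlier
benchmark, are due to Talwar~\cite{t} and Calinescu~\cite{cal}. After
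\cite{egg}, two groups introduced the idea of rescaling the bids by an
eigenvector.

Chen et al.~\cite{cegp} obtain frugality ratio $\lambda\le\Delta$, where
$\lambda$ is the largest eigenvalue of the adjacency matrix, by running VCG on
the rescaled bids. They show that this is optimal on triangle-free graphs,
among others. For general graphs their bounds differ by a factor that depends
on clique sizes. A corollary in Section 4.1 of their arXiv version states that
ratio $\lambda$ can be combined with a $2$-approximation. However, the argument
approximates the rescaled costs, and for the true costs the statement fails on
stars (Remark~\ref{rem:star}). To our knowledge, $2\Delta$ has thus remained
the best bound for polynomial-time $2$-approximate auctions. It is the bound
used by Minooei and Swamy~\cite{ms} in their work on vendors who own several
vertices.

Kempe et al.~\cite{ksm} normalise the rows of the adjacency matrix by the
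payment bounds of the unit cost vectors, and state that the resulting
exponential-time auction is competitive for $\NTUmax$ on all graphs.
Hajiaghayi, Khani and Seddighin~\cite{hks} pointed out an error in that
analysis and recovered the result for a different benchmark. We borrow the
normalisation of~\cite{ksm} in Theorem~\ref{thm:perfect}, but do not rely on
their upper bound.

\section{Preliminaries}

Throughout, $G=(V,E)$ is a graph with $n$ vertices, none of them isolated. It
has maximum degree $\Delta$ and adjacency matrix $A$, whose largest eigenvalue
is $\lambda$. We write $u\sim v$ for adjacency, $N(X)$ for the set of
neighbours of $X$, and $N[u]=N(u)\cup\{u\}$. The indicator vectors of a set $X$
and a vertex $v$ are $\one_X$ and $\be_v$. Costs $c_v$ are non-negative, and
$c(X)=\sum_{v\in X}c_v$.

A \emph{mechanism}, or auction, deterministically maps bids to a vertex cover,
whose members \emph{win}, and to payments. It runs in polynomial time if it
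computes both from $G$ and the bids in polynomial time. Payments are always
non-negative, and a winner receives at least its bid. A mechanism is
\emph{truthful} if bidding one's cost is a dominant strategy; we then identify
bids with costs and write $p_\M(\bc)$ for the total payment. An allocation rule
is \emph{monotone} if a loser that raises its bid still loses. Such a rule
becomes a truthful mechanism when each winner is paid its \emph{threshold}, the
supremum of its winning bids, and losers are paid nothing (see
\cite[Section 2]{egg}). Our lower bounds use only the following fact.

\begin{proposition}\label{prop:zero}
Fix the bids of all vertices other than $u$ in a truthful mechanism. If $u$
wins with bid $x$, then it is paid at least $x$ when it bids $0$.
\end{proposition}

\begin{proof}
Otherwise a vendor of cost $0$ would gain by bidding $x$.
\end{proof}

Let $\alpha(\bc)$ be the maximum cost of an independent set, so that a cheapest
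cover costs $\OPT(\bc)=c(V)-\alpha(\bc)$. A mechanism is
\emph{$r$-approximate} if its cover always costs at most $r\,\OPT(\bc)$. For
$X\subseteq V$ let
\[
\alpha^*(\bc,X)=\max\Big\{\sum_{v\in X}c_vy_v:\ y\in[0,1]^X,\
y_u+y_v\le1\text{ for all adjacent }u,v\in X\Big\},
\]
and put $\alpha^*(\bc)=\alpha^*(\bc,V)\ge\alpha(\bc)$. The maximum is attained
at a point with coordinates in $\{0,\frac12,1\}$~\cite{nt}.

We also use the \emph{greedy rule} with positive weights $q_v$ (compare
\cite{los}). It scans the vertices in decreasing order of $c_v/q_v$, breaking
ties by index. It adds a vertex to an independent set $I$ if none of its
neighbours has been added, and finally buys $V\setminus I$. The rule is
monotone, as a higher bid only moves a vertex earlier. If $u\notin I$, then
omitting $u$ from the scan does not change $I$. Hence the threshold of $u$ is
\begin{equation}\label{eq:greedy}
q_u\max_{v\in N(u)\cap I}c_v/q_v .
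\end{equation}

\section{Frugality ratios}

We recall the payment bounds of~\cite{kkt,egg}. Let $S$ be the
lexicographically least cheapest cover. Consider bids $(b_v)_{v\in S}$ such that
\begin{itemize}
\item[(a)] $b_v\ge c_v$ for all $v\in S$;
\item[(b)] $b(S\setminus T)\le c(T\setminus S)$ for every cover $T$;
\item[(c)] for each $v\in S$, equality holds in (b) for some cover
$T\not\ni v$.
\end{itemize}
Then $\NTUmin(\bc)$ and $\NTUmax(\bc)$ are the least and the greatest value of
$b(S)$. If (a) is weakened to $b_v\ge0$, the least value is $\TUmin(\bc)$. For
each of these bounds $\nu$, the \emph{frugality ratio} of $\M$ on $G$, and the
best such ratio, are
\[
\phi_\nu(\M)=\sup_{\bc\ne0}\frac{p_\M(\bc)}{\nu(\bc)},\qquad
\Phi_\nu(G)=\inf_{\M\text{ truthful}}\phi_\nu(\M).
\]
Thus $\phi_{\NTUmax}\le\phi_{\NTUmin}\le\phi_{\TUmin}$. When no bound is named,
we mean $\NTUmin$.

Call $\bb\ge0$ \emph{tight} if every vertex lies in an independent set of
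weight $\alpha(\bb)$. Extend the bids above by $b_v=c_v$ for $v\notin S$. Then
(b) says that $\alpha(\bb)=\alpha(\bc)$, and (c) adds that $\bb$ is tight.
Conversely, if $\bb\ge\bc$ and $\alpha(\bb)=\alpha(\bc)$, then $\bb$ agrees
with $\bc$ outside $S$. Such a vector can be made tight by raising its
coordinates in turn. Therefore
\begin{align}
\NTUmin(\bc)&=\min\{b(V)-\alpha(\bb):\ \bb\ge\bc,\ \alpha(\bb)=\alpha(\bc),\
\bb\text{ tight}\},\label{eq:min}\\
\NTUmax(\bc)&=\max\{b(V)-\alpha(\bb):\ \bb\ge\bc,\
\alpha(\bb)=\alpha(\bc)\}.\label{eq:max}
\end{align}
If $\bc$ is itself tight, both bounds equal $\OPT(\bc)$. So
$\Phi_{\NTUmin}(G)\ge\Phi_{\NTUmax}(G)\ge1$.

The next lemma sharpens the bound $\NTUmin(\bc)\ge c(V)/2$ of~\cite{egg}. Its
proof uses the exchange argument of Nemhauser and Trotter~\cite{nt}.

\begin{lemma}\label{lem:bench}
We have $\NTUmin(\bc)\ge\alpha^*(\bc)\ge c(V)/2$ and
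$\TUmin(\bc)\ge\alpha(\bc)$.
\end{lemma}

\begin{proof}
Let $\bb$ be tight. We claim that $\delta(J)=b(J)-b(N(J))\le0$ for every
independent set $J$. If not, take an inclusion-minimal maximiser $J$ of
$\delta$. Since $N(J)\neq\emptyset$, some independent set $I$ of weight
$\alpha(\bb)$ meets $N(J)$. Put $X=I\cap N(J)$ and
$Y=J\cap N(X)\ne\emptyset$. As $N(J\setminus Y)\subseteq N(J)\setminus X$, we
have
\[
\delta(J)>\delta(J\setminus Y)\ge\delta(J)-b(Y)+b(X).
\]
So $(I\setminus X)\cup Y$ is an independent set heavier than $I$, a
contradiction.

A feasible half-integral $y$ that equals $1$ exactly on $J$ has value at most
$(b(V)+\delta(J))/2$. Hence $\alpha(\bb)\le\alpha^*(\bb)=b(V)/2$, and
$b(V)-\alpha(\bb)\ge\alpha^*(\bb)$. For $\NTUmin$, use
$\alpha^*(\bb)\ge\alpha^*(\bc)$. For $\TUmin$, use
$\alpha^*(\bb)\ge\alpha(\bb)=\alpha(\bc)$. Finally, $y\equiv\frac12$ shows that
$\alpha^*(\bc)\ge c(V)/2$.
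\end{proof}

Let $\kappa_v+1$ be the size of a smallest maximal clique containing $v$. The
indicator vector of a maximal clique is tight. So~\eqref{eq:min} gives the
following bound of~\cite[Lemma 6.3]{cegp}:
\begin{equation}\label{eq:unit}
\NTUmin(x\be_v)\le x\kappa_v\qquad(x>0).
\end{equation}
Let $D=\mathrm{diag}(\kappa_v)$, and let
$\lambda_\kappa=\max_{q\ne0}q^{T}Aq/q^{T}Dq$ be the largest eigenvalue of
$D^{-1}A$. In a triangle-free graph, $D$ is the identity and
$\lambda_\kappa=\lambda$.

\section{Truthful mechanisms for vertex cover}

For each vertex $u$ define
\[
t_u=\alpha^*(\bc,V\setminus\{u\})-\alpha^*(\bc,V\setminus N[u]).
\]
This number does not depend on $c_u$. The mechanism $\MLP$ buys $u$ if
$c_u<t_u$, rejects it if $c_u>t_u$, and pays $t_u$ to each winner $u$. Ties are
settled below. Unlike the fractional VCG mechanisms of Lavi and
Swamy~\cite{ls}, it involves no randomised rounding.

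It is convenient to write half-integral points as $y=(\one+s)/2$, where $s$
ranges over
\[
\Q=\{s\in\{-1,0,1\}^V:\ s_u+s_v\le0\text{ whenever }u\sim v\}.
\]
Let $F_u^{\pm}=\max\{\bc\cdot s:\ s\in\Q,\ s_u=\pm1\}$. Then
$2\alpha^*(\bc,V\setminus\{u\})=c(V)+F_u^-$ and
$2c_u+2\alpha^*(\bc,V\setminus N[u])=c(V)+F_u^+$, so
\begin{equation}\label{eq:F}
2(t_u-c_u)=F_u^--F_u^+.
\end{equation}

Call $\bc$ \emph{generic} if it is positive and the numbers $\bc\cdot s$, for
$s\in\{-1,0,1\}^V$, are distinct. By~\eqref{eq:F}, there are then no ties. For
any $\bc$, put $\bc^\eps=\bc+\eps(3^{-1},\dots,3^{-n})$. For all small
$\eps>0$ this vector is generic and orders the vectors $s$ in the same way:
first by $\bc\cdot s$, then lexicographically. If the bids are scaled to be
integers, $\eps=1$ will do. On input $\bc$, the mechanism buys the set that it
buys on $\bc^\eps$. Since $t_u$ is continuous in $\bc$, this agrees with the
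rule above whenever $c_u\ne t_u$. So the allocation rule is monotone with
thresholds $t_u$, and the outcome is found by solving $O(n)$ linear programs.

\subsection{Upper bound}

\begin{theorem}\label{thm:main}
$\MLP$ is a truthful polynomial-time $2$-approximate vertex-cover auction, and
$p_{\MLP}(\bc)\le\Delta\,\alpha^*(\bc)$ for all $\bc$. In particular,
$\phi_{\NTUmin}(\MLP)\le\Delta$.
\end{theorem}

We first check that the winners form a cheap cover. We then bound the payment
when $y\equiv\frac12$ is optimal, which is the main step, and reduce the
general case to that one. By continuity we may assume that $\bc$ is generic.
Let $W$ be the set of winners, let $s^*$ maximise $\bc\cdot s$ over $\Q$, and
put $V_i=\{v:s^*_v=i\}$.

\begin{lemma}\label{lem:cover}
$W$ is a vertex cover, $W\cap V_1=\emptyset$, and
$c(W)\le c(V\setminus V_1)\le2\,\OPT(\bc)$.
\end{lemma}

\begin{proof}
If $u\sim v$, then $s_u=1$ forces $s_v=-1$, so $F_u^+\le F_v^-$. If both $u$
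and $v$ lost, we would have $F_u^+>F_u^-\ge F_v^+>F_v^-\ge F_u^+$. Hence $W$ is
a cover. Every $u\in V_1$ has $F_u^+>F_u^-$ and loses. Finally,
\[
c(V\setminus V_1)\le\sum_vc_v(1-s_v^*)=2(c(V)-\alpha^*(\bc))\le2\,\OPT(\bc).
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:core}
If $s^*=0$, then $\sum_{u\in W}2t_u\le\sum_{x\in V}c(N(x))$.
\end{lemma}

\begin{proof}
Put $\sigma(s)=-\bc\cdot s$, which is non-negative on $\Q$. Put
$\beta_u=-F_u^+$ and $\gamma_u=-F_u^-$. A vertex $u$ wins exactly when
$\gamma_u<\beta_u$, and $\gamma_u\le\beta_v$ whenever $u\sim v$.

For $s\in\mathbb{Z}^V$ and an edge $f=uv$, write $s(f)=s_u+s_v$. Call $s$
\emph{admissible} if $s(f)\le0$ for all edges $f$. Such a vector is the sum,
over $k\ge1$, of the vectors $\one_{\{s\ge k\}}-\one_{\{s\le-k\}}$, all of
which lie in $\Q$. So for admissible $s$,
\begin{equation}\label{eq:adm}
\sigma(s)\ge0,\qquad s_u\ge1\Rightarrow\sigma(s)\ge\beta_u,\qquad
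s_u\le-1\Rightarrow\sigma(s)\ge\gamma_u.
\end{equation}

Let $a_u=c_u-\gamma_u$. Since $-\be_u\in\Q$, we have $0\le a_u\le c_u$. By
\eqref{eq:F}, $2t_u=a_u+c_u+\beta_u$. The winners that have a losing neighbour
contribute at most $\sum_{x\notin W}c(N(x))$ to $\sum_{u\in W}a_u$. Let $U$ be
the set of winners $u$ with $a_u>0$ and $N(u)\subseteq W$. It remains to prove
that
\begin{equation}\label{eq:goal}
\sum_{u\in U}a_u\le\sum_{x\in W}\big(c(N(x))-c_x-\beta_x\big).
\end{equation}

\smallskip\noindent\emph{Step 1: two kinds of vertices in $U$.}
For $u\in U$, choose $s^u\in\Q$ with $s^u_u=-1$ and $\sigma(s^u)=\gamma_u$. Let
$Z_u=\{z\in N(u):s^u_z=1\}$. This set is non-empty, since otherwise
$s^u+\be_u$ would be admissible with $\sigma(s^u+\be_u)=-a_u<0$. Each
$z\in Z_u$ has $\beta_z\le\sigma(s^u)=\gamma_u\le\beta_z$, so
$\beta_z=\gamma_u$.

We claim that either $s^u_x=0$ for some $x\sim u$, or $|Z_u|\ge2$. Suppose
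instead that $Z_u=\{z\}$ and that $s^u$ equals $-1$ on the other neighbours of
$u$. Take $s'\in\Q$ with $s'_z=-1$ and $\sigma(s')=\gamma_z$. Both $z$ and $u$
win, so
\[
\gamma_z<\beta_z=\gamma_u<\beta_u .
\]
By~\eqref{eq:adm}, $s'_u=0$, and hence $s'\le0$ on $N(u)$. The vector
$s=s^u+2s'+2\be_u$ has $s_u=1$ and is at most $-1$ on $N(u)$, so it is
admissible. But $\gamma_z<\gamma_u\le c_u$ gives
$\sigma(s)=\gamma_u+2\gamma_z-2c_u<\beta_u$, contradicting~\eqref{eq:adm}.

Let $U_1$ consist of those $u\in U$ for which $s^u_x=0$ for some $x\sim u$, and
assign each of them to one such $x$. Let $B_x\subseteq N(x)$ be the set of
vertices assigned to $x\in W$. For each $u\in U_2=U\setminus U_1$, choose two
distinct members of $Z_u$ and call them the \emph{ends} of $u$.

\smallskip\noindent\emph{Step 2: accounting for $U_1$.}
For $x\in W$ define
\[
g^x=\be_x-\one_{N(x)\setminus B_x}+\sum_{u\in B_x}s^u .
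\]
Then $g^x_x=1$. An edge $f$ that does not contain $x$ satisfies
\begin{equation}\label{eq:room}
g^x(f)\le-|f\cap(N(x)\setminus B_x)|.
\end{equation}
On an edge $xv$, the contribution of $\be_x$ is cancelled by the second term if
$v\notin B_x$. If $v\in B_x$, it is cancelled by $s^v(xv)=-1$. So $g^x$ is
admissible. Moreover, $\sigma(g^x)=c(N(x))-c_x-\sum_{u\in B_x}a_u$. Therefore
\eqref{eq:goal} is equivalent to
\begin{equation}\label{eq:goal2}
\sum_{u\in U_2}a_u\le\sum_{x\in W}\big(\sigma(g^x)-\beta_x\big),
\end{equation}
and every term on the right is non-negative by~\eqref{eq:adm}.

\smallskip\noindent\emph{Step 3: accounting for $U_2$.}
Form a multigraph on $W$ in which each $u\in U_2$ is an edge joining its two
ends. Consider a component with vertex set $C$ and edge set
$U_C\ne\emptyset$, so that $|U_C|\ge|C|-1$. By Step~1, there is a number
$\theta\ge0$ with $\beta_z=\gamma_u=\theta$ for all $z\in C$ and $u\in U_C$.
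Since $\beta_u>\theta$ for $u\in U_C$, the sets $C$ and $U_C$ are disjoint. Put
\[
s=\sum_{z\in C}g^z+\one_{U_C}.
\]

We check that $s$ is admissible. Let $f\in E$. Each $u\in f\cap U_C$ has an end
$z\notin f$, and $u\in N(z)\setminus B_z$ because $u\notin U_1$. By
\eqref{eq:room}, each such $u$ accounts for a separate $-1$ in
$\sum_{z\in C}g^z(f)$. Hence $s(f)\le0$.

Now fix $u\in U_C$. If $z\in C$ and $w\in B_z$, then
$\sigma(s^w)=\gamma_w\le\beta_z=\theta<\beta_u$, so $s^w_u\le0$. Thus
$g^z_u\le0$ for all $z\in C$, and $g^z_u\le-1$ for the two ends $z$ of $u$. It
follows that $s_u\le-1$, and so $\sigma(s)\ge\theta$ by~\eqref{eq:adm}. Since
$c_w=a_w+\theta$ for all $w\in U_C$, we obtain
\[
\sum_{z\in C}\sigma(g^z)\ \ge\ \theta+c(U_C)
\ =\ (|U_C|+1)\theta+\sum_{w\in U_C}a_w
\ \ge\ \sum_{z\in C}\beta_z+\sum_{w\in U_C}a_w .
\]
Summing over the components gives~\eqref{eq:goal2}.
\end{proof}

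\begin{lemma}\label{lem:pay}
For every generic $\bc$, we have $\sum_{u\in W}t_u\le\Delta\,\alpha^*(\bc)$.
\end{lemma}

\begin{proof}
Let $y=(\one+s^*)/2$. If $u\in V_{-1}$, then $y_u=0$. Restricting $y$ to
$V\setminus N[u]$ shows that
$\alpha^*(\bc,V\setminus N[u])\ge\alpha^*(\bc)-\sum_{v\sim u}c_vy_v$. Hence
$t_u\le\sum_{v\sim u}c_vy_v$.

Next consider $V_0$. Every edge leaving $V_0$ ends in $V_{-1}$. So any feasible
vector for the induced graph $G[V_0]$ extends by $s^*$ to a member of $\Q$. In
particular, $0$ is optimal for $G[V_0]$. Given $s\in\Q$, let $s'$ equal $0$ on
$V_0$ and $(s+s^*)/2$ elsewhere. Then $s'\le0$ on $V_{-1}$, so $(\one+s')/2$ is
feasible for the linear program. Thus $\bc\cdot s'\le\bc\cdot s^*$, that is,
\[
\sum_{v\notin V_0}c_vs_v\le\sum_{v\notin V_0}c_vs_v^*.
\]
Consequently, for $u\in V_0$, both $F_u^+$ and $F_u^-$ are attained by vectors
that agree with $s^*$ outside $V_0$. By~\eqref{eq:F}, $u$ has the same
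threshold in $G[V_0]$ as in $G$. Applying Lemma~\ref{lem:core} to $G[V_0]$
gives
\[
\sum_{u\in W\cap V_0}t_u\le\sum_{u\in V_0}\sum_{v\sim u}c_vy_v.
\]
No vertex of $V_1$ wins, so the total payment is at most
$\sum_v\deg(v)c_vy_v\le\Delta\,\alpha^*(\bc)$.
\end{proof}

Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:bench}, \ref{lem:cover} and
\ref{lem:pay}.

\subsubsection*{Extensions}

A buyer who accepts a worse approximation ratio can pay less. We use the local
ratio algorithm~\cite{bye}, but charge the two ends of an edge at different
rates. As in~\cite{cegp,ksm}, the rates come from the spectrum of $G$.

\begin{proposition}\label{prop:trade}
For every rational $r\ge2$ and every $\eps>0$, there is a truthful
polynomial-time $r$-approximate auction with
$\phi_{\NTUmin}\le2\lambda+2\Delta/(r-1)+\eps$.
\end{proposition}

\begin{proof}
Compute a rational $\mu\in(\lambda,\lambda+\eps/2]$ and solve
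$\mu q-Aq=\one$. Then $q=\sum_{k\ge0}\mu^{-k-1}A^k\one$ is positive and
$Aq\le\mu q$. For $u\sim v$, let $x_{uv}$ be the point of $[1/(r-1),r-1]$
nearest to $q_u/q_v$. Thus $x_{uv}x_{vu}=1$ and $x_{uv}\le q_u/q_v+1/(r-1)$.

Start with residual costs $R_v=c_v$ and process the edges in a fixed order. At
the edge $uv$, simultaneously reduce $R_u$ by $\min\{R_u,x_{uv}R_v\}$ and $R_v$
by $\min\{R_v,x_{vu}R_u\}$. One of the two becomes $0$. At the end, buy the
vertices with residual $0$; they form a cover. The two reductions at an edge
are within a factor of $r-1$ of each other. So the cover costs at most $r$
times the sum, over all edges, of the smaller reduction. That sum is at most
$\OPT(\bc)$.

Let $T_u\le\sum_{v\sim u}x_{uv}c_v$ be the total reduction at $u$ in the run
with $c_u=\infty$. Any run in which $R_u$ stays positive makes the same
reductions as this one, and $R_u$ stays positive exactly when $c_u>T_u$. So the
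rule is monotone with thresholds $T_u$. The total payment is at most
\[
\sum_vc_v\sum_{u\sim v}x_{uv}\le\Big(\mu+\frac{\Delta}{r-1}\Big)c(V),
\]
and Lemma~\ref{lem:bench} completes the proof.
\end{proof}

The bound $2\Delta$ of~\cite{egg} holds for all \emph{locally optimal} monotone
rules, those that reject $v$ whenever $c_v>c(N(v))$. It is asked there whether
the bound extends to $\TUmin$. In that generality it does not. Take $K_\Delta$
with unit costs and attach one pendant vertex of cost $0$. Then $\TUmin\le1$
\cite[Section 6.1]{egg}, while the rule that buys $v$ exactly when
$c_v\le c(N(v))$ pays at least $\Delta(\Delta-1)$. However, a suitable auction
does achieve the bound.

\begin{proposition}\label{prop:tu}
There is a truthful polynomial-time $2$-approximate auction with
$\phi_{\TUmin}\le2\Delta$.
\end{proposition}

\begin{proof}
Define $s^*$ and $V_i$ as above, breaking ties by means of $\bc^\eps$. Let $I$
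be the independent set found by the greedy rule on $G$ with $q=\one$. Reject
exactly the vertices of $V_1\cup(V_0\cap I)$. This set is independent, and the
cover costs at most $c(V\setminus V_1)\le2\,\OPT(\bc)$. Raising $c_u$ neither
decreases $s^*_u$ nor removes $u$ from $I$, so the rule is monotone.

Let $u$ be a winner, and let $x$ exceed both $c(N(u)\cap I)$ and
$c(N(u)\cap V_1)$. If $s^*_u=-1$, then $s'=s^*+\be_u-\one_{N(u)\cap V_1}$ lies
in $\Q$, so $c_u\le c(N(u)\cap V_1)$. If $s^*_u=0$, then $u\notin I$, so
$c_u\le c(N(u)\cap I)$. In both cases $x>c_u$.

Now let $u$ bid $x$. It is in the new greedy set, by monotonicity or by
\eqref{eq:greedy}. Its coordinate in the new optimum is at least $0$. This is
clear if $s^*_u=0$. If $s^*_u=-1$, then $s^*$ is still the best vector with
that coordinate, and it is now beaten by $s'$. So $u$ loses. The total payment
is therefore at most $\Delta(c(I)+c(V_1))\le2\Delta\,\alpha(\bc)$, and
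Lemma~\ref{lem:bench} applies.
\end{proof}

\subsection{Lower bound}

The first part of the next theorem is a discrete form of the argument that Chen
et al.~\cite{cegp} base on Young's inequality, with the normalisation
of~\cite{ksm}. In this form it needs no measurability assumption.

\begin{theorem}\label{thm:lower}
Every truthful mechanism $\M$ on $G$ has
$\phi_{\NTUmin}(\M)\ge\lambda_\kappa$. In particular,
$\phi_{\NTUmin}(\M)\ge\Delta$ on $K_{\Delta,\Delta}$. If $\M$ is
$r$-approximate, then also $\phi_{\NTUmin}(\M)\ge\deg(v)/(r\kappa_v)$ for every
vertex $v$.
\end{theorem}

\begin{proof}
Write $\phi=\phi_{\NTUmin}(\M)$, and let $q$ be a vector of positive integers.
For each edge $uv$ and all integers $1\le i\le q_u$ and $1\le j\le q_v$, at
least one of $u,v$ wins on the bids $i\be_u+j\be_v$. For fixed $u,v,j$, the
number of $i$ for which $u$ wins is at most the payment to $u$ on $j\be_v$, by
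Proposition~\ref{prop:zero}. Using~\eqref{eq:unit},
\[
\tfrac12q^TAq=\sum_{uv\in E}q_uq_v\le\sum_v\sum_{j=1}^{q_v}p_\M(j\be_v)
\le\tfrac12\phi\sum_v\kappa_vq_v(q_v+1).
\]
Replacing $q$ by large multiples gives $\phi\ge q^TAq/q^TDq$. By continuity
this holds for all non-zero $q\ge0$, and hence $\phi\ge\lambda_\kappa$.

Now let $\M$ be $r$-approximate, $u\sim v$ and $0<x<1/r$. On the bids
$\be_v+x\be_u$ there is a cover of cost $x$, so $v$ loses and $u$ wins. By
Proposition~\ref{prop:zero}, every neighbour of $v$ is paid at least $1/r$ on
$\be_v$. Apply~\eqref{eq:unit} again.
\end{proof}

\begin{corollary}\label{cor:trade}
Let $G$ be triangle-free and let $r\ge2$ be rational. Every truthful
$r$-approximate auction has frugality ratio at least
$\max\{\lambda,\Delta/r\}$. A polynomial-time one achieves
$5\max\{\lambda,\Delta/r\}$.
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. For the upper bound, use
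Theorem~\ref{thm:main} if $r\le5$, and Proposition~\ref{prop:trade} with
$\eps=1/2$ otherwise.
\end{proof}

\begin{remark}\label{rem:star}
On the star $K_{1,\Delta}$ we have $\lambda=\sqrt\Delta$, while every truthful
$2$-approximate auction has frugality ratio at least $\Delta/2$. So $\Delta$
cannot be replaced by $O(\lambda)$ in Theorem~\ref{thm:main}.
\end{remark}

\section{Competitive mechanisms}

In this section we drop the requirement on the cost of the cover, and compare
the frugality ratio of a mechanism with $\Phi_\nu(G)$.

\subsection{Perfect graphs}

We use the following standard property of a perfect graph~\cite{lov72,chv}. For
every $\bb\ge0$ there are weights $w_K\ge0$ on the maximal cliques $K$ such
that $\sum_Kw_K=\alpha(\bb)$ and $\sum_{K\ni v}w_K\ge b_v$ for all $v$.

\begin{theorem}\label{thm:perfect}
If $G$ is perfect, then $\Phi_{\NTUmin}(G)=\lambda_\kappa$. More precisely, for
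any positive $q$ the greedy rule has frugality ratio at most
$\max_v(Aq)_v/(\kappa_vq_v)$.
\end{theorem}

\begin{proof}
Let $\bb$ attain the minimum in~\eqref{eq:min}, and take weights $w_K$ as
above. Each vertex lies in an independent set $J$ with
\[
\alpha(\bb)=b(J)\le\sum_{v\in J}\sum_{K\ni v}w_K\le\sum_Kw_K=\alpha(\bb).
\]
Hence $\sum_{K\ni v}w_K=b_v$ for all $v$. A clique meets an independent set at
most once, so for \emph{every} independent set $I$,
\[
\NTUmin(\bc)=\sum_Kw_K(|K|-1)\ge\sum_{v\in I}\kappa_vb_v\ge
\sum_{v\in I}\kappa_vc_v .
\]
By~\eqref{eq:greedy}, the greedy rule pays at most
$\sum_{v\in I}c_v(Aq)_v/q_v$, where $I$ is its set of losers. This proves the
second assertion. Taking $q$ to be a Perron vector of $D^{-1}A$ on each
component gives ratio at most $\lambda_\kappa$, which matches
Theorem~\ref{thm:lower}.
\end{proof}

Choosing $q_v=1/\kappa_v$ shows that every perfect graph satisfies
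\begin{equation}\label{eq:sum}
\Phi_{\NTUmin}(G)\le\sum_v1/\kappa_v .
\end{equation}

\subsection{NP-Hardness}

The optimal mechanism above needs the numbers $\kappa_v$, which are hard to
compute. We now show that no other mechanism can avoid this difficulty.

\begin{theorem}\label{thm:hard}
Let $\M$ be a truthful polynomial-time vertex-cover mechanism, and let
$\eps>0$.
\begin{itemize}
\item[(i)] Unless $\mathrm{P}=\mathrm{NP}$, there are arbitrarily large perfect
graphs on which $\Phi_{\NTUmin}(G)\le n^\eps$ and
$\phi_{\NTUmin}(\M)\ge n^{1-\eps}$.
\item[(ii)] Unless $\mathrm{NP}=\mathrm{RP}$, there are arbitrarily large
graphs on which $\Phi_{\NTUmax}(G)\le n^\eps$ and
$\phi_{\NTUmax}(\M)\ge n^{1-\eps}$.
\item[(iii)] Unless $\mathrm{P}=\mathrm{NP}$, there are arbitrarily large
graphs on which $\phi_{\NTUmax}(\M)>n^{1/13}\,\Phi_{\NTUmax}(G)$.
\end{itemize}
\end{theorem}

Parts (i) and (ii) use the mechanism to prune a search for a satisfying
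assignment, a method familiar from the theory of selective and
membership-comparable sets~\cite{sel,ogi}. Let $\psi$ be a CNF formula in the
variables $z_1,\dots,z_\ell$. A \emph{prefix} is an assignment to
$z_1,\dots,z_i$ for some $i$. It is \emph{good} if it extends to a satisfying
assignment. A \emph{pruning procedure} takes $L$ distinct prefixes of the same
length, where $L\ge2$ is polynomial in the size of $\psi$, and names one that
is not the only good prefix among them.

A polynomial-time pruning procedure finds a satisfying assignment whenever
there is one. Indeed, keep a list of fewer than $L$ prefixes that contains a
good one. Extend each prefix in both ways, and delete named prefixes until
fewer than $L$ remain. After $\ell$ rounds, test those that are left. The
prefix to be named will be supplied by the next lemma.

\begin{lemma}\label{lem:tour}
Let $x_1,\dots,x_L$ form a clique in $G$, and let $\mathbf{d}$ be a cost vector
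that vanishes on it. With $\binom L2$ calls to $\M$ we can find $j$ such that
$p_\M(\mathbf{d}+\be_{x_j})\ge(L-1)/2$.
\end{lemma}

\begin{proof}
Run $\M$ on $\mathbf{d}+\be_{x_j}+\be_{x_k}$ for all pairs $j\ne k$. Each time,
one of $x_j,x_k$ wins. So there is a $j$ for which $x_k$ wins for at least
$(L-1)/2$ values of $k$. Apply Proposition~\ref{prop:zero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(i)]
We adapt Irving's reduction for independent domination~\cite{irv}. Suppose that
$\psi$ has $m$ clauses. Put $h=\ell+m+1$ and $L=(16h^2)^{\lceil1/\eps\rceil}$.
Given prefixes $a_1,\dots,a_L$, build a bipartite graph $B$ as follows.
\begin{itemize}
\item Each literal $y$ gives a left vertex $y$, joined to a right vertex $y'$.
\item Each clause gives $L$ right vertices, each joined to the literals of the
clause.
\item Each variable $z$ gives $L$ left vertices, each joined to $z'$ and
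$(\neg z)'$.
\item Each $a_j$ gives a right vertex $x_j$, joined to the literals that $a_j$
makes false.
\end{itemize}
Call the vertices of the second and third kinds \emph{copies}. Let $G$ be the
complement of $B$. It is perfect, it has $n=4\ell+Lh\le2Lh$ vertices, and the
$x_j$ form a clique in it. Its maximal cliques are the maximal independent sets
$T$ of $B$.

If $T$ contains a copy, it contains all $L$ copies of the same clause or
variable. If $T$ contains no copy, then every copy has a $B$-neighbour in $T$.
In that case the literals in $T$ are consistent and meet every clause, so
$x_j\in T$ implies that $a_j$ is good. Therefore $\kappa_v\ge L-1$ for every
copy $v$, and for $v=x_j$ whenever $a_j$ is not good.

Conversely, let $a_j$ extend to a satisfying assignment. Take the vertex $x_j$,
the true literals $y$, and the vertices $y'$ for the false literals $y$. This
is a maximal independent set of $B$, because every other $a_k$ falsifies one of
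the true literals. Hence $\kappa_{x_j}\le2\ell$.

Name the prefix $a_j$ given by Lemma~\ref{lem:tour} with $\mathbf{d}=0$.
Suppose that it is the only good one. Note that $n^\eps\ge16h^2$. By
\eqref{eq:sum} and~\eqref{eq:unit},
\[
\Phi_{\NTUmin}(G)\le4\ell+1+\frac{Lh}{L-1}\le6h\le n^\eps,\qquad
\phi_{\NTUmin}(\M)\ge\frac{L-1}{4\ell}\ge\frac{n}{16h^2}\ge n^{1-\eps}.
\]
If only finitely many perfect graphs satisfy both bounds, we thus have a
pruning procedure for all large formulas, and $\mathrm{P}=\mathrm{NP}$.
\end{proof}

For part (ii) we need a different upper bound on the best ratio.

\begin{lemma}\label{lem:vcg}
If every independent set of $G$ has at most $k$ vertices, then
$\Phi_{\NTUmax}(G)\le k$.
\end{lemma}

\begin{proof}
Let $\delta_u$ be $\alpha(\bc)$ minus the maximum cost of an independent set
containing $u$. VCG buys a cheapest cover and pays $c_u+\delta_u$ to each
winner, so it pays at most $\OPT(\bc)+\sum_u\delta_u$. Put
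$b_u=c_u+\delta_u/k$. For an independent set $J$, each $u\in J$ has
$\delta_u\le\alpha(\bc)-c(J)$, so $b(J)\le\alpha(\bc)$. By~\eqref{eq:max},
$\NTUmax(\bc)\ge\OPT(\bc)+\sum_u\delta_u/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(ii)]
By the theorem of Valiant and Vazirani~\cite{vv}, $\mathrm{NP}=\mathrm{RP}$ if
one can find in polynomial time the satisfying assignment of every formula that
has exactly one. So let $\psi$ be such a formula, and let $a_1,\dots,a_L$ be
prefixes of length $i$. Form $\psi'$ by adding new variables $w_t,d_t$ for
$t\le i$, and the clauses
\[
d_1\vee\dots\vee d_i,\qquad \neg d_t\vee w_t\vee z_t,\qquad
\neg d_t\vee\neg w_t\vee\neg z_t\qquad(t\le i).
\]
Then $\psi'$ is satisfiable with $w=a_j$ if and only if $a_j$ is not good.
Repeating literals if necessary, assume that every clause has length at least
two.

Let $H$ have a vertex for each occurrence of a literal in $\psi'$. Two
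occurrences are adjacent if they are complementary or lie in the same clause.
Let $k$ be the number of clauses. Let $h$ be a bound on $|V(H)|$ that is valid
for all $i$ and linear in the size of $\psi$, and put
$L=(8h^2)^{\lceil1/\eps\rceil}$. Obtain $G$ from $H$ by adding a clique
$x_1,\dots,x_L$ and joining $x_j$ to the occurrences that $w=a_j$ makes false.
Independent sets of $H$ have at most $k$ vertices. One of size $k$ avoids
$N(x_j)$ if and only if $a_j$ is not good. By Lemma~\ref{lem:vcg},
$\Phi_{\NTUmax}(G)\le h+1\le n^\eps$.

Name the prefix $a_j$ given by Lemma~\ref{lem:tour} with
$\mathbf{d}=\one_{V(H)}$. Suppose that it is good, and put
$\bc=\mathbf{d}+\be_{x_j}$. Then $\alpha(\bc)=k$, and each $x_{j'}$ with
$j'\neq j$ lies in an independent set of cost $k$. So every $\bb$ in
\eqref{eq:max} vanishes on these $x_{j'}$ and is at most $k$ elsewhere. This
gives $\NTUmax(\bc)\le kh\le h^2$. As $n\le2L$,
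\[
\phi_{\NTUmax}(\M)\ge\frac{L-1}{2h^2}\ge\frac n{8h^2}\ge n^{1-\eps}.
\]
If only finitely many graphs satisfy both bounds, we have a pruning procedure
for all large uniquely satisfiable formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(iii)]
Let $H$ be any graph on $m\ge2$ vertices, and let $\chi$ be its fractional
chromatic number. By duality, $\chi$ is the largest total weight of a vector
$w\ge0$ on $V(H)$ that gives each independent set weight at most $1$; fix an
optimal $w$. The chromatic number of $H$ lies between $\chi$ and
$(1+\ln m)\chi$~\cite{lov75}. It is NP-hard to approximate within
$m^{1-\delta}$ for every fixed $\delta>0$~\cite{zuck}. So it suffices to
approximate $\chi$ within a factor of $O(m^{12/13})$.

Obtain $G$ by adding a vertex $u$ adjacent to all of $H$ and to a set $Y$ of
$d=m^3$ new leaves. Put $\theta=\sqrt{d/\chi}\ge m$. From~\eqref{eq:max} we get
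$\NTUmax(\be_u)\le\chi$, and $\NTUmax(x\be_y)\le x$ for $y\in Y$.

We claim that $\Phi_{\NTUmax}(G)\le6\theta$. Consider the following monotone
rule. If $c_u>\theta c(Y)+2c(V(H))$, buy every vertex except $u$. Otherwise buy
$u$ and the cover of $H$ chosen by the greedy rule with $q=\one$. The threshold
of $u$ is at most $\theta c(V)$, and that of each vertex of $H$ is at most
$c(V)$. By Lemma~\ref{lem:bench}, these vertices receive at most
$4\theta\,\NTUmax(\bc)$ in total. The leaves are paid only when $u$ loses, and
then receive at most $dc_u/\theta=\theta\chi c_u$ in total. In that case
$c(V\setminus\{u\})<c_u/2$, so $\bb=\bc+(c_u/2)w$ is feasible in
\eqref{eq:max}, and $\NTUmax(\bc)\ge\chi c_u/2$. This proves the claim.

Suppose that $\M$ is $C$-competitive on $G$ for $\NTUmax$, where $C=n^{1/13}$.
Then $\phi_{\NTUmax}(\M)\le6C\theta$, so $P=p_\M(\be_u)$ is at most
$6C\theta\chi$. Let $y\in Y$ and $0<x<1/(6C\theta)$. The total payment on
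$x\be_y$ is less than $1$. By Proposition~\ref{prop:zero}, $u$ loses on
$\be_u+x\be_y$, so $y$ wins there. Hence every leaf is paid at least
$1/(6C\theta)$ on $\be_u$. Altogether,
\[
\frac{\sqrt{d\chi}}{6C}\le P\le6C\sqrt{d\chi}.
\]
So $P^2/d$ determines $\chi$ to within a factor of $(6C)^4=O(m^{12/13})$. If
this holds for all large $H$, then $\mathrm{P}=\mathrm{NP}$.
\end{proof}

\end{document}
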